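\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bM}{\mathbf M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lt}{\langle t\rangle}
\DeclareMathOperator{\dv}{div}
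\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Non-resistive MHD with arbitrary density]{Magnetic stabilization for arbitrary densities: global well-posedness of the full compressible non-resistive MHD system with vacuum and discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full compressible viscous magnetohydrodynamic (MHD) system on $\mathbb T^3$, without resistivity and without heat conduction, near a constant magnetic field satisfying a Diophantine condition. We prove global existence, uniqueness and relaxation for every nonnegative initial density in $L^m$, $m>6$. The density may vanish on any set, jump, or be unbounded. The admissible size of the perturbation of the other unknowns, which are subject to the usual compatibility condition, depends on the density only through an upper bound for its $L^m$ norm. The pressure and the magnetic field are controlled in $W^{1,q}$, $3<q\le6$, whatever the Diophantine exponent, so there is no loss of derivatives. Vacuum regions persist, and density patches keep their regularity. We also show that no uniform bound on $\int_0^\infty\|\nabla\mathbf u\|_{L^\infty}dt$ holds in this class. The proof uses coordinates that straighten the magnetic lines without following the fluid along them. It rests on an $L^q$ estimate for a degenerate nonlocal damping under a shear that is not integrable in time.
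\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{The model}
Consider a viscous perfect gas that conducts electricity perfectly and does not conduct heat. Its density $\rho\ge0$, velocity $\bu$, pressure $P$ and magnetic field $\bH$ satisfy
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho\bu)=0,\\
&\rho\dot\bu-\mu\Delta\bu-(\mu+\lambda)\nabla\dv\bu+\nabla\big(P+\tfrac12|\bH|^2\big)=\bH\cdot\nabla\bH,\\
&\dot P+\gamma P\dv\bu=(\gamma-1)\cQ,\\
&\dot\bH=\bH\cdot\nabla\bu-\bH\dv\bu,\qquad\dv\bH=0 .
\end{aligned}\right.
\end{equation}
Here $x\in\T^3=\mathbb R^3/(2\pi\mathbb Z)^3$, a dot denotes the material derivative $\partial_t+\bu\cdot\nabla$, and
\[
\cQ=\tfrac\mu2|\nabla\bu+(\nabla\bu)^T|^2+\lambda(\dv\bu)^2
\]
is the viscous heating. The constants satisfy $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$. We put $\nu:=2\mu+\lambda$, so that $\nu>\mu$. The temperature is proportional to $P/\rho$.

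\subsection{The problem under consideration}
For constants $\bar P>0$ and $\bn\in\mathbb R^3$, the state $(\rho,\mathbf 0,\bar P,\bn)$ is an equilibrium for \emph{every} function $\rho\ge0$. Suppose that $\bn$ is Diophantine: for some $c_0>0$ and $r>2$,
\begin{equation}\label{dio}
|\bn\cdot\bk|\ge c_0|\bk|^{-r}\qquad\text{for all }\bk\in\mathbb Z^3\setminus\{0\}.
\end{equation}
Qiao, Sun, Wu and Xu \cite{QSWX} proved that small perturbations of $(\mathbf 0,\bar P,\bn)$ give global solutions even when the density has large variations. Their data lie in $H^N$ with $N>3(r+1)$. The admissible size of the perturbation depends on $\|\rho_0\|_{H^N}$ and on $\inf\rho_0$, and it degenerates when an interface sharpens or when vacuum is approached.

We ask whether the magnetic field stabilizes the whole family of equilibria, uniformly. This includes a dense cloud with a sharp edge in a hot and tenuous plasma. It is the analogue for \eqref{mhd} of the density patch problem of Lions \cite{Lions}.

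There is a structural obstacle. Condition \eqref{dio} is usually exploited by inverting $\bn\cdot\nabla$, which costs $r>2$ derivatives. With a discontinuous density the velocity has at most two derivatives, and the pressure and the magnetic field can be expected to have only one. The derivatives to be spent are simply not there.

\subsection{Known results}
\noindent\textbf{Smooth positive densities.}
For incompressible non-resistive flows near a constant field, see \cite{AZ,LZ,XZ}. Condition \eqref{dio} was introduced in this setting by Chen, Zhang and Zhou \cite{CZZ}, and their regularity requirement was lowered in \cite{BFZ,XJL}. For compressible isentropic flows, global small solutions are known on $\mathbb R^2$ \cite{WW}, on $\T^2$ \cite{WZhu}, in a layer \cite{TW}, on $\T^3$ under \eqref{dio} \cite{WZhai}, and on $\T^3$ for a rational field under a symmetry assumption \cite{LLWX}. Heat-conducting flows are treated in \cite{LXZ,QSWX2}, and the system \eqref{mhd} in \cite{QSWX}. In all these works the density is smooth and strictly positive.

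\medskip
\noindent\textbf{Vacuum and rough densities.}
For the Navier--Stokes equations, discontinuous densities go back to Hoff \cite{Hoff}, and global classical solutions with vacuum to Huang, Li and Xin \cite{HLX}. Danchin and Mucha \cite{DM1,DM2} developed a theory for merely bounded densities with vacuum. For compressible non-resistive MHD, Li, L\"u and Yuan \cite{LLY} recently obtained global strong solutions with vacuum when the velocity is planar, the field is vertical and $\rho_0\in W^{1,q}$. In that geometry there is no magnetic tension, and the field acts as a second pressure. We know of no global well-posedness result for the genuinely three-dimensional non-resistive system that allows vacuum or a discontinuous density.

\subsection{Notation}
We fix
\[
6<m\le\infty,\qquad \frac1q=\frac16+\frac1m,\qquad\text{so that }3<q\le6 .
\]
The norm of $L^s$ is $\|\cdot\|_s$, and $\|\cdot\|:=\|\cdot\|_q$. We write $\lt=1+t$, $\ell=\ell(t)=\log(e+t)$, $p=P-\bar P$, $\bh=\bH-\bn$ and $\Lambda=\sqrt{-\Delta}$. Negative powers of $\Lambda$ and $\Delta$ are zero on constants. Constants in $\lesssim$ depend only on $\bn,c_0,r,m,\mu,\lambda,\gamma,\bar P$ and the number $\bar\rho$ below, unless stated otherwise.

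A global \emph{strong solution} satisfies the first equation of \eqref{mhd} in the sense of distributions and the others almost everywhere, and for all $T<\infty$
\begin{gather*}
\rho\in L^\infty(0,T;L^m),\qquad (P,\bH)\in L^\infty(0,T;W^{1,q}),\\
\bu\in C([0,T];H^1)\cap L^2(0,T;W^{2,q}),\qquad \dot\bu\in L^2(0,T;H^1).
\end{gather*}
The flow of $\bu$ is denoted by $X(t,x)$.

\subsection{Main result}
Choose orthonormal vectors $\be_1,\be_2$ with $\be_1\times\be_2=\bn/|\bn|$. We describe the initial field by Euler potentials,
\begin{equation}\label{euler}
\bH_0=|\bn|\,\nabla(\be_1\cdot x+a_{0,1})\times\nabla(\be_2\cdot x+a_{0,2}),\qquad a_0\in W^{2,q}(\T^3;\mathbb R^2).
\end{equation}
Every small smooth solenoidal perturbation of $\bn$ with zero mean has this form (Lemma \ref{L-kam}). As in \cite{QSWX}, we fix the Galilean frame and the constant $\bar P$ by
\begin{equation}\label{norm}
\int\rho_0\bu_0\,dx=0,\qquad \int\Big(p_0+\frac{\gamma-1}2\big(\rho_0|\bu_0|^2+|\bh_0|^2\big)\Big)dx=0 .
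\end{equation}
We also impose the compatibility condition customary in the presence of vacuum \cite{CCK}:
\begin{equation}\label{comp}
\mu\Delta\bu_0+(\mu+\lambda)\nabla\dv\bu_0-\nabla P_0+(\curl\bH_0)\times\bH_0=\sqrt{\rho_0}\,g,\qquad g\in L^2 .
\end{equation}

\begin{theorem}\label{T-main}
Let $\bn$ satisfy \eqref{dio} and let $\bar P,\bar\rho>0$. There are constants $\sigma=\sigma(r,m)>0$ and $\epsilon_0,C>0$, the last two depending only on $\bn,c_0,r,m,\mu,\lambda,\gamma,\bar P,\bar\rho$, with the following property. Let $\rho_0$ be any measurable function such that
\[
\rho_0\ge0,\qquad 0<\|\rho_0\|_m\le\bar\rho .
\]
Let $\bu_0\in H^1$, $P_0\in W^{1,q}$ and $\bH_0$ satisfy \eqref{euler}--\eqref{comp} and
\begin{equation}\label{small}
\epsilon:=\|g\|_2+\|\nabla P_0\|_q+\|\nabla^2a_0\|_q\le\epsilon_0 .
\end{equation}
Then \eqref{mhd} has a unique global strong solution with these data. For all $t\ge0$,
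\begin{align}
&\|(P-\bar P,\bH-\bn)(t)\|_{W^{1,q}}\le C\epsilon,\label{r1}\\
&\lt^{\frac12+\sigma}\|\nabla\bu(t)\|_2+\lt^{\sigma}\|(P-\bar P,\bH-\bn)(t)\|_\infty\le C\epsilon,\label{r2}\\
&\int_0^\infty\lt^\sigma\|\dv\bu\|_\infty\,dt\le C\epsilon,\qquad e^{-C\epsilon}\rho_0\le\rho(t,X(t,\cdot))\le e^{C\epsilon}\rho_0 .\label{r3}
\end{align}
If in addition the data belong to $H^N$ for an integer $N\ge3$ and $\inf\rho_0>0$, then the solution belongs to $C([0,\infty);H^N)$.
\end{theorem}

Away from vacuum the hypotheses take a simpler form.

\begin{corollary}\label{C-main}
Let $\bn$ satisfy \eqref{dio}, let $N>r+4$ be an integer, and let $0<\underline\rho\le\bar\rho$. There is $\epsilon_1>0$, depending only on $N$, $\underline\rho$, $\bar\rho$ and the physical constants, such that Theorem \ref{T-main} applies with $q=6$ whenever $\underline\rho\le\rho_0\le\bar\rho$, $\dv\bh_0=0$, $\int\bh_0\,dx=0$, \eqref{norm} holds, and
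\[
\|\bu_0\|_{H^2}+\|p_0\|_{W^{1,6}}+\|\bh_0\|_{H^N}\le\epsilon_1 .
\]
\end{corollary}

In the high-regularity theory, \eqref{dio} serves to make $\|\nabla\bu\|_\infty$ integrable in time. No such bound is available here, even for constant density.

\begin{proposition}\label{P-shear}
There are $\alpha_0,c>0$ such that the following holds for $0<\alpha\le\alpha_0$ and $\bk\in\mathbb Z^3\setminus\{0\}$. The data
\[
\rho_0=1,\qquad\bu_0=\mathbf 0,\qquad\bH_0=\bn,\qquad P_0=\bar P+\alpha|\bk|^{-1}\cos(\bk\cdot x)
\]
satisfy the hypotheses of Theorem \ref{T-main} with $\epsilon\lesssim\alpha$, and
\[
\liminf_{t\to\infty}\|\nabla X(t)-I\|_1\ge\frac{c\,\alpha}{|\bn\cdot\bk|}.
\]
Since $\inf_{\bk}|\bn\cdot\bk|=0$, the integral $\int_0^\infty\|\nabla\bu\|_\infty dt$ is unbounded on every ball \eqref{small}.
\end{proposition}

\begin{remark}
Given $\rho_0$, one may prescribe small $a_0$, $\nabla P_0$ and $g$ with $\int\sqrt{\rho_0}\,g\,dx=0$, for instance $g=0$. Then \eqref{norm} and \eqref{comp} determine $\bu_0$ and the mean of $P_0$. Thus every density is allowed, and $\epsilon_0$ is uniform over a ball of $L^m$.
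\end{remark}

\begin{remark}
The map $X(t,\cdot)$ is a diffeomorphism of class $W^{2,q}\subset C^{1,1-3/q}$. By \eqref{r3}, the vacuum set at time $t$ is the image of the initial one, and its measure changes by a factor of at most $e^{C\epsilon}$. If $\rho_0=\mathbf 1_\Omega$ with $\partial\Omega$ of class $C^{1,1-3/q}$, then $\rho(t)$ is comparable to the indicator of a domain of the same class for all $t$. The pressure stays close to $\bar P$ on the vacuum set, so vacuum appears as the limit of a hot and tenuous gas. This differs from the setting of Xin's blow-up theorem \cite{Xin}, where the pressure vanishes with the density.
\end{remark}

\begin{remark}
Corollary \ref{C-main} contains the global existence statement of \cite{QSWX}, with a threshold independent of all derivatives of $\rho_0$. The exponent $\sigma$ is small, and we do not recover the faster decay obtained there for very smooth data. Our theorem remains perturbative in $(\bu,P,\bH)$.
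\end{remark}

\subsection{The stabilizing mechanism at the linear level}
Take $\bn=\be_3$ and write $\bu=(u',v)$ and $\bh=(\partial_3\eta,z)$, where a prime denotes the first two components. Let $\Pi$ be the perturbation of the total pressure. We linearize \eqref{mhd}, drop the inertia and eliminate the velocity. Apart from the zero modes, this gives
\[
\partial_t\binom z\Pi+\bM(A)\binom z\Pi=0,\qquad \partial_t\eta+\frac1\mu A\eta=\frac1\nu\Delta^{-1}\nabla'\Pi,
\]
where
\begin{equation}\label{matrix}
A:=\partial_3^2\Delta^{-1},\qquad \bM(\zeta):=\begin{pmatrix}\zeta/\mu&(1-\zeta)/\nu\\ \zeta/\mu&(1+\gamma\bar P-\zeta)/\nu\end{pmatrix}.
\end{equation}
The slow modes are damped at a rate comparable to the symbol $\xi_3^2/|\xi|^2$ of $A$. Without any loss of derivatives, the unknowns therefore fall into three groups:
\[
\nabla\eta,\ p\ \sim1;\qquad \partial_3\eta,\ \nabla v\ \sim t^{-1/2};\qquad \nabla u',\ \partial_3v,\ \Pi\ \sim t^{-1}.
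\]
In suitable coordinates the quadratic terms have size $1\cdot t^{-1}$ or $t^{-1/2}\cdot t^{-1/2}$, and only just fail to be integrable. Any additional decay $t^{-\sigma}$ in $L^\infty$ is then enough. Condition \eqref{dio} provides it out of the small gap between $W^{1,q}$ and $L^\infty$, however large $r$ is. The shear $\nabla'v$ is still not integrable.

\subsection{Difficulties and strategy of the proof}
In Eulerian coordinates the direction of damping moves. In Lagrangian coordinates the deformation is large, by Proposition \ref{P-shear}. We use the Euler potentials and $x_3$ as coordinates, so that the only transport left is $v\partial_3$. Potentials and coordinates adapted to field lines were used for incompressible flows in \cite{AZ,LZ,XZ}, and the total pressure as an unknown in \cite{LLWX,WZhai}.

\medskip
\noindent\textbf{Step 1: the inertia.}
We combine Hoff's material-derivative estimate \cite{Hoff} with the magnetic energy and a shifted time weight, a device also used in \cite{LLWX}. This makes $\|\rho\dot\bu\|_q$ integrable in time. The density enters nowhere else, and it is never differentiated.

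\medskip
\noindent\textbf{Step 2: decay in $L^\infty$.}
Interpolation and \eqref{dio} give the additional factor $t^{-\sigma}$.

\medskip
\noindent\textbf{Step 3: estimates in $W^{1,q}$.}
The commutator of $v\partial_3$ with the resolvent of $A$ contains $\nabla'v$ only in combination with a vertical derivative of the unknown. This product is integrable. One quadratic term, $\partial_3^2(z^2)$, gains no additional decay, and we remove it by a nonlocal change of unknowns.

\subsection{Organization of the paper}
Section \ref{S2} contains the linear tools. The \emph{a priori} estimates are proved in Section \ref{S3}, and the results stated above in Section \ref{S4}.

\section{Preliminaries}\label{S2}
The substitution $(\rho,\bu,P,\bH)(t)\mapsto(|\bn|^2\rho,|\bn|^{-2}\bu,|\bn|^{-2}P,|\bn|^{-1}\bH)(t/|\bn|^2)$ preserves \eqref{mhd}. After a rotation we may thus assume that $\bn=\be_3$. The torus becomes the quotient of $\mathbb R^3$ by a rotated lattice, whose nonzero frequencies satisfy $|\xi|\ge1$ and $|\xi_3|\gtrsim|\xi|^{-r}$. We put $R:=\partial_3\Lambda^{-1}$, so that $A=-R^2$ and $\|R\nabla f\|\sim\|\partial_3f\|$.

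\begin{lemma}\label{L-poin}
If $\rho\ge0$, $\rho\not\equiv0$ and $\int\rho w\,dx=0$, then
\[
\|\sqrt\rho\,w\|_2^2\lesssim\|\rho\|_m\|\nabla w\|_2^2,\qquad \|\rho w\|\lesssim\|\rho\|_m\|\nabla w\|_2 .
\]
\end{lemma}
\begin{proof}
Let $\bar w$ be the mean of $w$. Then $\int\rho|w|^2\le\int\rho|w-\bar w|^2\le\|\rho\|_{3/2}\|w-\bar w\|_6^2$, which gives the first bound. Next, $\|\rho\|_1|\bar w|\le\|\rho\|_{6/5}\|w-\bar w\|_6$. Since $\frac1q+\frac56=1+\frac1m$, H\"older's inequality gives $\|\rho\|_q\|\rho\|_{6/5}\le\|\rho\|_1\|\rho\|_m$. Hence $\|\rho w\|\le2\|\rho\|_m\|w-\bar w\|_6$.
\end{proof}

\begin{lemma}\label{L-mult}
Fix $\varphi_0\in(0,\pi/2)$. If $\zeta\ne0$ and either $|\arg\zeta|\ge\varphi_0$ or $|\zeta|\ge2$, then
\begin{equation}\label{res}
\|R^j(\zeta-A)^{-1}W\|\lesssim_{\varphi_0}|\zeta|^{j/2-1}\|W\|,\qquad j=0,1,2 .
\end{equation}
Moreover,
\begin{equation}\label{moment}
\|RW\|^2\lesssim\|W\|\,\|AW\|,
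\end{equation}
and there is $\vartheta=\vartheta(r,q)\in(0,1)$ such that every $f$ with zero mean satisfies
\begin{equation}\label{interp}
\|f\|_\infty\lesssim\|Af\|_2^{\vartheta}\|\nabla f\|^{1-\vartheta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $s(\xi)=\xi_3/|\xi|$. Then $|\xi^\alpha\partial^\alpha s|\lesssim|s|$ and $|\zeta-s^2|\gtrsim|\zeta|+s^2$. Therefore
\[
\big|\xi^\alpha\partial^\alpha\big(s^j(\zeta-s^2)^{-1}\big)\big|\lesssim|s|^j(|\zeta|+s^2)^{-1}\le|\zeta|^{j/2-1},\qquad\alpha\in\{0,1\}^3 .
\]
The Marcinkiewicz multiplier theorem and transference to the torus \cite{Gra} give \eqref{res}. For \eqref{moment}, write $RW=R(\zeta-A)^{-1}(\zeta W-AW)$ and optimize over $\zeta<0$.

Splitting the frequencies at $|\xi|=K$ gives $\|f\|_2\lesssim K^{2r+2}\|Af\|_2+K^{-1}\|\nabla f\|_2$. Optimizing in $K$ and using the Gagliardo--Nirenberg inequality with $q>3$, we obtain \eqref{interp}.
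\end{proof}

\begin{lemma}\label{L-comm}
Let $v$ be smooth and $B=v\partial_3$. For $\zeta$ as in Lemma \ref{L-mult},
\begin{align}
\|[A,B]W\|&\lesssim\|\nabla v\|_\infty\|RW\|,\label{c1}\\
\|[(\zeta-A)^{-1},B]W\|&\lesssim|\zeta|^{-1}\big(\|\partial_3v\|_\infty\|W\|+\|\nabla v\|_\infty\|RW\|\big).\label{c2}
\end{align}
\end{lemma}
\begin{proof}
Let $\chi=\Delta^{-1}\partial_3W$. Then $BW=v\Delta\chi$, $\partial_3\chi=AW$ and $\nabla\chi=-\nabla\Lambda^{-1}RW$. We apply $\Delta^{-1}\partial_3$ to the identity
\[
\partial_3(v\Delta\chi)=\Delta(v\partial_3\chi)-\dv(\partial_3\chi\nabla v)+\dv(\partial_3v\nabla\chi)-\partial_3(\nabla v\cdot\nabla\chi)
\]
and find
\[
[A,B]W=\partial_3v\,AW-\Delta^{-1}\partial_3\dv(AW\,\nabla v)+\Delta^{-1}\partial_3\dv(\partial_3v\nabla\chi)-A(\nabla v\cdot\nabla\chi).
\]
Up to Riesz transforms at either end, the four operators on the right are
\[
(\partial_3v)R^2,\qquad R(\nabla v)R^2,\qquad R(\partial_3v)R,\qquad R^2(\nabla v)R .
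\]
This proves \eqref{c1}. For \eqref{c2}, use $[(\zeta-A)^{-1},B]=(\zeta-A)^{-1}[A,B](\zeta-A)^{-1}$. In the second and fourth terms, let one of the right-hand factors $R$ act on $W$. In each of the four terms, two factors $R$ then remain next to the resolvents, and \eqref{res} gives the factor $|\zeta|^{-1}$.
\end{proof}

The next lemma is the main linear estimate. It requires no integrability of $\|\nabla v\|_\infty$ by itself.

\begin{lemma}\label{L-lin}
Let $\bM(\zeta)$ be the matrix in \eqref{matrix} or the scalar $\zeta/\mu$. Let $W$ be a smooth solution of
\[
\partial_tW+v\partial_3W+\bM(A)W=F\quad\text{on }[0,T],\qquad\int_0^T\|\partial_3v\|_\infty dt\le1 .
\]
Put $\Psi:=\|F\|+\|\partial_3v\|_\infty\|W\|+\|\nabla v\|_\infty\|RW\|$. Then
\begin{align}
\|W(t)\|&\lesssim\|W(0)\|+\int_0^t\Psi(s)\,ds,\label{l1}\\
\|AW(t)\|+\|\bM(0)W(t)\|&\lesssim\frac{\|W(0)\|}{\lt}+\int_0^t\frac{\Psi(s)}{\langle t-s\rangle}\,ds .\label{l2}
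\end{align}
\end{lemma}
\begin{proof}
We treat the matrix case, since the scalar one is simpler. We have
\[
\det\bM(\zeta)=\frac{\gamma\bar P\zeta}{\mu\nu},\qquad\operatorname{tr}\bM(\zeta)=\frac{1+\gamma\bar P}\nu+\Big(\frac1\mu-\frac1\nu\Big)\zeta .
\]
For real $\zeta>0$ both eigenvalues thus have positive real part. In a small disc $|\zeta|\le\zeta_0$ the eigenvalues are $c_1\zeta+O(\zeta^2)$ and $c_2+O(\zeta)$ with $c_1,c_2>0$, and the spectral projections are bounded. For $\tau\ge0$ let $\Gamma_\tau$ be the boundary of
\[
\{|\zeta|<\zeta_0/\langle\tau\rangle\}\cup\{|\zeta|<2,\ |\arg\zeta|<\varphi_0\}.
\]
If $\zeta_0$ and $\varphi_0$ are small, it follows that on $\Gamma_\tau$
\[
|e^{-\tau\bM(\zeta)}|\lesssim e^{-c\tau|\zeta|},\qquad|\bM(\zeta)e^{-\tau\bM(\zeta)}|\lesssim|\zeta|e^{-c\tau|\zeta|}+e^{-c\tau}.
\]

Let $f_\tau(\zeta)=L(\zeta)e^{-\tau\bM(\zeta)}$, where $L$ is one of $I$, $\zeta I$ and $\bM(0)=\bM(\zeta)+O(\zeta)$. Put
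\[
k(\tau):=\int_{\Gamma_\tau}|f_\tau(\zeta)|\,\frac{|d\zeta|}{|\zeta|}.
\]
Then $k(\tau)\lesssim1$ in the first case and $k(\tau)\lesssim\langle\tau\rangle^{-1}$ in the other two. The contour $\Gamma_\tau$ surrounds $[0,1]$. Cauchy's formula, \eqref{res} and \eqref{c2} therefore give
\[
\|f_\tau(A)F\|+\|[f_\tau(A),B]W\|\lesssim k(\tau)\Psi,\qquad\|f_\tau(A)W(0)\|\lesssim k(\tau)\|W(0)\| .
\]
For fixed $t$, the function $G(s)=f_{t-s}(A)W(s)$ solves
\[
\partial_sG+v\partial_3G=f_{t-s}(A)F-[f_{t-s}(A),B]W .
\]
The $L^q$ estimate for this transport equation involves only $\partial_3v$. It yields
\[
\|L(A)W(t)\|\lesssim k(t)\|W(0)\|+\int_0^tk(t-s)\Psi(s)\,ds .\qedhere
\]
\end{proof}

The last lemma is a form of the classical linearization theorem for vector fields on the torus \cite{Her,Mos}. We include a short proof by Nash's continuous smoothing \cite{Nash}.

\begin{lemma}\label{L-kam}
Let $N>r+4$ be an integer. If $\dv\bh_0=0$, $\int\bh_0\,dx=0$ and $\alpha:=\|\bh_0\|_{H^N}$ is small, then $\bH_0=\be_3+\bh_0$ has the form \eqref{euler} with $\|\nabla^2a_0\|_6\lesssim_N\alpha$.
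\end{lemma}
\begin{proof}
Let $S_t$ be the projection onto the frequencies $0<|\xi|\le e^{t/(N-3)}$, and put $\kappa=(r+1)/(N-3)<1$. Starting from $\bh_0$, solve
\[
\partial_t\bh+w\cdot\nabla\bh-\bh\cdot\nabla w=\partial_3w,\qquad w:=-\partial_3^{-1}S_t\bh .
\]
The field $w$ is solenoidal and depends on finitely many modes of $\bh$, so local solvability follows by iteration. We have $\|w\|_{H^{j+1}}\lesssim e^{\kappa t}\|\bh\|_{H^j}$. The standard product and commutator estimates give
\[
\frac12\frac d{dt}\|\bh\|_{H^j}^2+\|S_t\bh\|_{H^j}^2\lesssim e^{\kappa t}\|\bh\|_{H^3}\|\bh\|_{H^j}^2,\qquad j=3,N .
\]
As long as $I(t):=\int_0^te^{\kappa s}\|\bh\|_{H^3}ds\le1$, the case $j=N$ shows that $\|\bh\|_{H^N}\lesssim\alpha$. Hence $\|(1-S_t)\bh\|_{H^3}\lesssim\alpha e^{-t}$, and the case $j=3$ gives $\|\bh\|_{H^3}\lesssim\alpha\lt^{1/2}e^{-t}$. Thus $I(t)\lesssim\alpha$, and the solution is global.

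Since $\int_0^\infty\|w\|_{H^3}dt\lesssim\alpha$, the flow $Y(t)$ of $w$ converges in $W^{2,6}$ to a map $Y^\infty$ with $\|\nabla^2Y^\infty\|_6\lesssim\alpha$. The field $\be_3+\bh$ is frozen into this flow, that is,
\[
\bH_0=\det(\nabla Y)(\nabla Y)^{-1}\big(\be_3+\bh(t,Y)\big).
\]
Letting $t\to\infty$, we get $\bH_0=\nabla Y^\infty_1\times\nabla Y^\infty_2$.
\end{proof}

\section{\emph{A priori} estimates}\label{S3}
In this section $(\rho,\bu,P,\bH)$ is a smooth solution on $[0,T]$ with $\rho>0$. Its data satisfy the hypotheses of Theorem \ref{T-main} with $\epsilon\le1$. The conservation laws and \eqref{norm} give
\begin{equation}\label{cons}
\int\rho\bu\,dx=\int\rho\dot\bu\,dx=0,\qquad\int p\,dx=-\frac{\gamma-1}2\|(\sqrt\rho\,\bu,\bh)\|_2^2 .
\end{equation}
The elliptic equation \eqref{comp} gives $\|\nabla\bu_0\|_2\lesssim\epsilon$, and hence $\|p_0\|_\infty\lesssim\epsilon$.

\subsection{Flux coordinates}
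Write $\bu=(u',v)$ and let $a$ solve $\dot a=-u'$, $a(0)=a_0$. Then $x'+a$ is constant along trajectories, and $\bH=\nabla(x_1+a_1)\times\nabla(x_2+a_2)$. While $\nabla a$ is small, $y=(x'+a,x_3)$ is a coordinate system on the torus. We write its inverse as
\[
x=(y'+\eta(t,y),y_3).
\]
From now on all unknowns are regarded as functions of $y$. The operators $\nabla,\partial_j,\Delta,A,R$ refer to $y$, and Eulerian derivatives carry the index $x$. We define
\[
J=\det(I+\nabla'\eta),\qquad z=J^{-1}-1,\qquad d=\dv_x\bu,\qquad\Pi=p+\tfrac12(|\bH|^2-1).
\]
Then
\begin{gather}
\bH=(1+z)(\partial_3\eta,1),\qquad\bH\cdot\nabla_x=(1+z)\partial_3,\qquad\dot f=\partial_tf+v\partial_3f,\qquad\dot\eta=u',\label{kin}\\
\nabla_{x'}=(I+\nabla'\eta)^{-T}\nabla',\qquad\partial_{x_3}=\partial_3-\partial_3\eta\cdot\nabla_{x'} .\label{chain}
\end{gather}
We abbreviate \eqref{chain} as $\nabla_x=\mathfrak a\nabla$. It shows that
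\begin{equation}\label{div}
d=\dv\bu+\mathfrak r,\qquad\mathfrak r=O(\nabla'\eta)\nabla'u'-\partial_3\eta\cdot\nabla_{x'}v,
\end{equation}
where $O(\nabla'\eta)$ is a smooth function of $\nabla'\eta$ that vanishes at $0$.

The three groups of unknowns are measured by
\begin{align*}
b_0&=\|(\nabla\eta,p)\|_\infty,&Z_0&=\|(\nabla^2\eta,\nabla z,\nabla\Pi)\|,\\
b_1&=\|(\nabla\bu,\partial_3\eta)\|_\infty,&Z_1&=\|(\nabla^2\bu,\nabla\partial_3\eta,\partial_3z,\nabla\Pi)\|,\\
b_2&=\|(\nabla u',\partial_3v)\|_\infty+b_1^2,&Z_2&=\|(\nabla^2u',\nabla\partial_3v,\nabla d,A\nabla^2\eta,A\nabla z,\nabla\Pi)\| .
\end{align*}
With $\vartheta$ as in \eqref{interp}, we fix
\[
\beta=\frac1{16(r+1)},\qquad\sigma_1=\frac{\vartheta\beta}2,\qquad\sigma=\frac{\vartheta\sigma_1}2,
\]
and we define
\begin{align*}
\cB&=\sup_{t\le T}\lt^\sigma b_0+\Big(\int_0^T\lt^\sigma b_1^2\,dt\Big)^{1/2}+\int_0^T\lt^\sigma b_2\,dt,\\
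\cZ&=\sup_{t\le T}\Big\{\|\nabla(z,\Pi)\|+\frac1\ell\Big(Z_0+\int_0^t\|\nabla\Pi\|\,ds\Big)+\frac1{\ell^2}\Big(\int_0^tZ_1^2\,ds\Big)^{1/2}+\frac1{\ell^2}\int_0^tZ_2\,ds\Big\}.
\end{align*}
Our \emph{a priori} assumption is
\begin{equation}\label{boot}
\cB+\cZ\le\delta,
\end{equation}
where $\delta$ is a small constant.

We record some consequences of \eqref{boot}. Lebesgue norms in $x$ and in $y$ are equivalent, and
\begin{gather*}
|\bh|+|\Pi|\lesssim b_0,\qquad|h'|\lesssim b_1,\qquad|d|+|\nabla_xu'|+|\partial_{x_3}\bu|\lesssim b_2,\\
\|\nabla(p,\bH)\|\lesssim Z_0,\qquad\|\partial_3^2\eta\|=\|A\Delta\eta\|\lesssim Z_2 .
\end{gather*}
In particular $\int_0^T\|d\|_\infty dt\lesssim\delta$, so that $\|\rho\|_m\le2\bar\rho$. Summation over dyadic time intervals gives, for every $\alpha>0$,
\begin{equation}\label{dyad}
\sup_{t\le T}\lt^{-\alpha}Z_0+\Big(\int_0^T\lt^{-\alpha}Z_1^2\,dt\Big)^{1/2}+\int_0^T\lt^{-\alpha}Z_2\,dt\lesssim_\alpha\cZ .
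\end{equation}

\subsection{Decay of the inertia}
We put
\begin{gather*}
E=\|\sqrt\rho\,\dot\bu\|_2^2+\|\nabla_x\bu\|_2^2,\qquad D=\|\nabla_x\dot\bu\|_2^2+\|(\partial_{x_3}\bu,d)\|_2^2,\\
\cE^2=\sup_{t\le T}\lt^{1+4\beta}E+\int_0^T\lt^{1+4\beta}D\,dt .
\end{gather*}
By \eqref{cons}, Lemma \ref{L-poin} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Econs}
\|\rho\dot\bu\|\lesssim D^{1/2},\qquad\int_0^T\lt^\beta D^{1/2}dt\lesssim\cE,\qquad\int_0^T\lt^{2\beta}E\,dt\lesssim\cE^2 .
\end{equation}

\begin{lemma}\label{L-en}
Assume \eqref{boot}. There is a constant $T_*\ge1$ such that, uniformly in $T_0\ge T_*$,
\[
\cE\lesssim T_0\,\epsilon+T_0^{-\beta}\cZ .
\]
\end{lemma}
\begin{proof}
In this proof all derivatives and integrals are Eulerian, and $V:=(\partial_3\bu,d)$. The momentum equation reads
\[
\int\rho\dot\bu\cdot\psi+\int\mathsf T_{ik}\partial_k\psi_i=0,\qquad\mathsf T_{ik}=\mu\partial_ku_i+\big((\mu+\lambda)d-\Pi\big)\delta_{ik}+H_iH_k .
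\]
We differentiate in time, with $\psi$ transported by the flow. This gives, for every test field $\psi$,
\[
\int\rho\ddot\bu\cdot\psi+\int\big(\dot{\mathsf T}_{ik}+d\,\mathsf T_{ik}-\mathsf T_{il}\partial_lu_k\big)\partial_k\psi_i=0 .
\]
The contribution of $H_iH_k$ to the bracket is $\dot H_iH_k$. Also $\dot\Pi=-\gamma Pd+(\gamma-1)\cQ+\bH\cdot\dot\bH$. Therefore
\begin{equation}\label{hoff}
\int\rho\ddot\bu\cdot\psi+\mathcal L(\dot\bu,\psi)+\mathcal K(\bu,\psi)=\mathcal R(\psi),
\end{equation}
where
\begin{align*}
\mathcal L(w,\psi)&=\int\mu\nabla w:\nabla\psi+(\mu+\lambda)\dv w\dv\psi,\\
\mathcal K(w,\psi)&=\int(\bH\cdot\nabla w-\bH\dv w)\cdot(\bH\cdot\nabla\psi-\bH\dv\psi)+\gamma P\dv w\dv\psi,\\
\mathcal R(\psi)&=\mu\int(\partial_ku_l\partial_lu_i+\partial_lu_i\partial_lu_k-d\,\partial_ku_i)\partial_k\psi_i+\int\big((\mu+\lambda)\partial_iu_l\partial_lu_i+(\gamma-1)\cQ\big)\dv\psi\\
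&\quad+\int\big(\Pi-(\mu+\lambda)d\big)\big(d\dv\psi-\partial_iu_k\partial_k\psi_i\big).
\end{align*}
The last integral is unchanged if a constant is added to $\Pi$. We may therefore replace $\Pi$ in it by $\Pi$ minus its mean, which is $O(\min\{1,\|\nabla\Pi\|\})$ in $L^\infty$. We put $j(t):=b_2+\|\nabla\Pi\|$.

Let $\bar{\mathcal K}$ be the form $\mathcal K$ with $(P,\bH)$ replaced by $(\bar P,\be_3)$. Then $\bar{\mathcal K}(\bu,\bu)\sim\|V\|_2^2$. Since $\bh\cdot\nabla\bu=z\partial_3\bu+h'\cdot\nabla'\bu$,
\begin{equation}\label{Kerr}
\big|(\bH\cdot\nabla\bu-\bH d)-(\partial_3\bu-\be_3d)\big|\lesssim b_0|V|+b_1|\nabla\bu| .
\end{equation}

We first take $\psi=\dot\bu$ in \eqref{hoff}. We have
\begin{gather*}
|\mathcal R(\dot\bu)|+|(\mathcal K-\bar{\mathcal K})(\bu,\dot\bu)|\lesssim\big(b_0\|V\|_2+j^{1/2}\|\nabla\bu\|_2\big)\|\nabla\dot\bu\|_2,\\
\Big|\frac d{dt}\bar{\mathcal K}(\bu,\bu)-2\bar{\mathcal K}(\bu,\dot\bu)\Big|\lesssim\int|V||\nabla\bu|^2\lesssim b_2E .
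\end{gather*}
Hence
\begin{equation}\label{e1}
\frac d{dt}\big(\|\sqrt\rho\,\dot\bu\|_2^2+\bar{\mathcal K}(\bu,\bu)\big)+\mu\|\nabla\dot\bu\|_2^2\lesssim\delta^2\|V\|_2^2+jE .
\end{equation}

Next we take $\psi=\bu$. Each cubic term in $\mathcal R(\bu)$, and each term in $\frac d{dt}\mathcal L(\bu,\bu)-2\mathcal L(\dot\bu,\bu)$, contains either a factor $d$ or a contraction $\partial_ku_l\partial_lu_i$. In such a contraction, the indices $l=1,2$ give a factor $\nabla u'$, and $l=3$ gives a factor $\partial_3\bu$. All these terms are therefore $O(b_2E)$. The term containing $\Pi$ is $O(\|\nabla\Pi\|E)$. By \eqref{Kerr}, $\mathcal K(\bu,\bu)\ge c\|V\|_2^2-Cb_1^2E$. Thus
\begin{equation}\label{e2}
\frac d{dt}\Big(\mathcal L(\bu,\bu)+2\int\rho\dot\bu\cdot\bu\Big)+c\|V\|_2^2\le2\|\sqrt\rho\,\dot\bu\|_2^2+CjE .
\end{equation}

Lemma \ref{L-poin} gives $\|\sqrt\rho\,\dot\bu\|_2\lesssim\|\nabla\dot\bu\|_2$ and $\|\sqrt\rho\,\bu\|_2\lesssim\|\nabla\bu\|_2$. We add a large multiple of \eqref{e1} to \eqref{e2} and then take $\delta$ small. This produces a functional $\tilde E\sim E$ with
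\begin{equation}\label{e3}
\frac d{dt}\tilde E+cD\le Cj\tilde E .
\end{equation}
By \eqref{boot}, the function $G(t):=C\int_0^tj\,ds$ satisfies $e^{G}\lesssim\lt^{C\delta}\le\lt^{2\beta}$.

The chain rule gives $\|\nabla_x^2\bu\|_2\lesssim\ell Z_1$. Splitting the frequencies at $K\ge1$ and using \eqref{dio}, we get
\[
\tilde E\lesssim K^{2r+2}D+K^{-2}\ell^2Z_1^2 .
\]
Let $\tau=T_0+t$ and choose $K^{2r+2}=\tau/T_*$, where $T_*$ is a large constant. Then \eqref{e3} implies
\[
\frac d{dt}\big(\tau^{1+8\beta}e^{-G}\tilde E\big)+\frac c2\tau^{1+8\beta}e^{-G}D\lesssim\tau^{-8\beta}\ell^2Z_1^2 .
\]
By \eqref{dyad}, the integral of the right-hand side is $O(\cZ^2)$, uniformly in $T_0$. Finally, $E(0)\lesssim\epsilon^2$ by \eqref{comp}, and $\lt^{1+4\beta}\lesssim T_0^{-2\beta}\tau^{1+8\beta}e^{-G}$. The lemma follows.
\end{proof}

\subsection{Decay in $L^\infty$}
\begin{lemma}\label{L-low}
Assume \eqref{boot}. Then $\cB\lesssim\cE+\cZ$.
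\end{lemma}
\begin{proof}
Put $\mathcal Y=\cE+\cZ$. By Lemma \ref{L-en}, $\mathcal Y\lesssim1$.

By \eqref{interp}, $\|\nabla\bu\|_\infty^2\lesssim E^\vartheta Z_1^{2(1-\vartheta)}$. H\"older's inequality in time, \eqref{Econs} and \eqref{dyad} give
\begin{equation}\label{b1}
\int_0^T\lt^{2\sigma_1}\|\nabla\bu\|_\infty^2\,dt\lesssim\mathcal Y^2 .
\end{equation}
By \eqref{chain}, $\|A(\nabla u',\partial_3v)\|_2\lesssim\|\partial_3\bu\|_2\lesssim D^{1/2}+b_1E^{1/2}$. The integral of the right-hand side against $\lt^\beta$ is $O(\cE)$. We apply \eqref{interp} to $(\nabla u',\partial_3v)$ and argue as before. Together with \eqref{b1}, this gives
\begin{equation}\label{b2}
\int_0^T\lt^{\sigma_1}b_*\,dt\lesssim\mathcal Y,\qquad b_*:=\|(\nabla u',\partial_3v)\|_\infty+b_1\|\nabla\bu\|_\infty .
\end{equation}

We turn to $b_0$. By \eqref{interp}, $\|\nabla\eta\|_\infty\lesssim Z_2^\vartheta Z_0^{1-\vartheta}$. The oscillation of $p$ is $O(\|\nabla\Pi\|+\|\nabla\eta\|_\infty)$, and its mean is controlled by \eqref{cons}. Hence
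\begin{equation}\label{b0}
b_0\lesssim Z_2^\vartheta Z_0^{1-\vartheta}+E,\qquad b_0\lesssim Z_0+E .
\end{equation}
For $t\le1$, the second inequality gives $b_0\lesssim\mathcal Y$. For $t\ge1$, choose $t'\in[t/2,t]$ such that $Z_2(t')\le2\cZ\ell(t)^2/t$. The first inequality gives $b_0(t')\lesssim\mathcal Yt^{-\sigma_1}$. Now
\[
(\nabla\eta)^{\textstyle\cdot}=\nabla u'-\partial_3\eta\otimes\nabla v,\qquad\dot p=-\gamma Pd+(\gamma-1)\cQ,
\]
and both right-hand sides are $O(b_*)$, by \eqref{div}. Integrating along trajectories from $t'$ to $t$ and using \eqref{b2}, we obtain
\[
b_0(t)\lesssim\mathcal Y\lt^{-\sigma_1}.
\]

An integration by parts gives $\|\partial_3\eta\|_2^2\lesssim\|\nabla\eta\|_2\|\partial_3^2\eta\|_2\lesssim b_0Z_2$. Since $\sigma<\vartheta\sigma_1$, it follows from \eqref{interp} and \eqref{dyad} that
\[
\int_0^T\lt^\sigma\|\partial_3\eta\|_\infty^2\,dt\lesssim\int_0^T\lt^\sigma(b_0Z_2)^\vartheta Z_1^{2(1-\vartheta)}dt\lesssim\mathcal Y^2 .
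\]
These estimates bound all the terms of $\cB$.
\end{proof}

\subsection{Estimates in $W^{1,q}$}
The error terms will be bounded by
\[
\cN:=b_0Z_2+b_1Z_1+b_2Z_0+\|\rho\dot\bu\| .
\]
We write $O(\cN)$ for a function whose $L^q$ norm is at most $C\cN$. By \eqref{dyad} and \eqref{Econs},
\begin{equation}\label{Theta}
\Theta:=\epsilon+\int_0^T\lt^{\sigma/4}\cN\,dt\lesssim\epsilon+\cE+\cB\cZ .
\end{equation}
We introduce the modified unknowns
\[
\omega=\frac{z^2}{1+z},\qquad\tilde z=z-A\omega,\qquad\tilde\Pi=\Pi-A\omega,\qquad W=(\nabla\tilde z,\nabla\tilde\Pi),
\]
and put $\cN_1:=\cN+\|\nabla\Pi\|+\|\nabla\tilde\Pi\|$.

\begin{lemma}\label{L-red}
Assume \eqref{boot}. Then
\begin{gather}
\nu\nabla d=\nabla\tilde\Pi+O(\cN),\qquad\nabla\partial_3v=A\nabla\Big(\frac{\tilde\Pi}\nu-\frac{\tilde z}\mu\Big)+O(\cN),\label{s1}\\
\mu\nabla^2u'=-A\nabla^2\eta+O(\cN_1),\label{s2}\\
\dot W+\bM(A)W=O(\cN),\qquad(\nabla^2\eta)^{\textstyle\cdot}+\mu^{-1}A\nabla^2\eta=O(\cN_1).\label{s3}
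\end{gather}
\end{lemma}
\begin{proof}
Put $\phi=\Pi-(\mu+\lambda)d$ and $\mathfrak g=J\mathfrak a^T\mathfrak a$. Then $J\Delta_x=\dv(\mathfrak g\nabla\,\cdot\,)$ and $J\bH\cdot\nabla_x\bH=\partial_3\bH$. The momentum equation, multiplied by $J$, becomes
\begin{equation}\label{stokes}
-\mu\Delta\bu+\nabla\phi=(\partial_3^2\eta,\partial_3z)+F+\be_3\dv f,
\end{equation}
where
\begin{gather*}
f=\mu(\mathfrak g-I)\nabla v,\\
F=\Big(\mu\dv\big((\mathfrak g-I)\nabla u'\big)+\partial_3(z\partial_3\eta),\,0\Big)-(J\mathfrak a-I)\nabla\phi-J\rho\dot\bu .
\end{gather*}
The functions $\mathfrak g-I$, $J\mathfrak a-I$ and $z$ depend smoothly on $\nabla\eta$ and vanish at $0$. The Leibniz rule gives
\begin{align*}
\|F\|&\lesssim b_0\|(\nabla^2u',\partial_3^2\eta,\nabla\phi)\|+Z_0\|\nabla u'\|_\infty+b_1\|\partial_3z\|+\|\rho\dot\bu\|,\\
\|\partial_3f\|&\lesssim b_0\|\nabla\partial_3v\|+b_1\|\nabla\partial_3\eta\|,\\
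\|\nabla\mathfrak r\|&\lesssim b_0\|\nabla^2u'\|+Z_0\big(\|\nabla u'\|_\infty+b_1^2\big)+b_1\|(\nabla^2v,\nabla\partial_3\eta)\| .
\end{align*}
Thus $F$, $\partial_3f$ and $\nabla\mathfrak r$ are $O(\cN)$. We claim no such bound for $\nabla f$, and we shall not need it.

From $1+\dv'\eta+\det\nabla'\eta=(1+z)^{-1}$ we get $\dv'\eta+z=\omega-\det\nabla'\eta$. The divergence of \eqref{stokes} is therefore
\begin{equation}\label{flux}
\Delta(\Pi-\nu d)=\partial_3^2\omega-\partial_3^2\det\nabla'\eta+\dv F+\dv\partial_3f-\mu\Delta\mathfrak r .
\end{equation}
The bracket $\{f_1,f_2\}=\partial_1(f_1\partial_2f_2)-\partial_2(f_1\partial_1f_2)$ is antisymmetric, and
\[
\partial_3^2\det\nabla'\eta=\{\partial_3^2\eta_1,\eta_2\}+2\{\partial_3\eta_1,\partial_3\eta_2\}-\{\partial_3^2\eta_2,\eta_1\}.
\]
This is the divergence of a field whose norm is $O(b_0Z_2+b_1Z_1)$. Applying $\nabla\Delta^{-1}$ to \eqref{flux}, we obtain the first relation in \eqref{s1}.

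Next we apply $\nabla\partial_3\Delta^{-1}$ to the third component of \eqref{stokes}. The vertical derivative falls on $f$, so that
\[
\mu\nabla\partial_3v=A\nabla(\phi-z)+O(\cN).
\]
Since $\phi-z=\tilde\Pi-\tilde z-(\mu+\lambda)d$, the second relation in \eqref{s1} follows from the first. Applying $\nabla^2\Delta^{-1}$ to the first two components of \eqref{stokes} gives \eqref{s2}.

By \eqref{mhd} and \eqref{kin}, $\dot\bH=(1+z)\partial_3\bu-\bH d$. Hence
\[
\dot z=(1+z)(\partial_3v-d),\qquad\dot\Pi=\partial_3v-(1+\gamma\bar P)d+G,
\]
where
\[
G=-(\gamma p+|\bH|^2-1)d+\big((1+z)\bH-\be_3\big)\cdot\partial_3\bu+(\gamma-1)\cQ .
\]
We have $\|\nabla\cQ\|\lesssim b_1Z_1+b_1^2Z_0$. The gradients of the other terms of $G$, and of $z(\partial_3v-d)$, have norm $O(b_0Z_2+b_2Z_0)$. Moreover $(\nabla\psi)^{\textstyle\cdot}=\nabla\dot\psi-\nabla v\,\partial_3\psi$, and the last term has norm $O(b_1Z_1)$ for $\psi=z,\Pi,\omega$. Thus
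\[
(\nabla z)^{\textstyle\cdot}=\nabla(\partial_3v-d)+O(\cN),\qquad(\nabla\Pi)^{\textstyle\cdot}=\nabla\big(\partial_3v-(1+\gamma\bar P)d\big)+O(\cN).
\]
Since $\omega$ is quadratic in $z$, we also have $(\nabla\omega)^{\textstyle\cdot}=O(\cN)$. By \eqref{c1},
\[
(A\nabla\omega)^{\textstyle\cdot}=A(\nabla\omega)^{\textstyle\cdot}-[A,v\partial_3]\nabla\omega=O(\cN).
\]
Subtracting this from the two preceding equations and inserting \eqref{s1}, we obtain the equation for $W$.

Finally, $\dot\eta=u'$ gives
\[
\|(\nabla^2\eta)^{\textstyle\cdot}-\nabla^2u'\|\lesssim\|\partial_3\eta\|_\infty\|\nabla^2v\|+\|\nabla v\|_\infty\|\nabla\partial_3\eta\|\lesssim b_1Z_1 .
\]
The equation for $\nabla^2\eta$ now follows from \eqref{s2}.
\end{proof}

\begin{lemma}\label{L-top}
Assume \eqref{boot}. Then $\cZ+\sup_{t\le T}\|\nabla(p,\bH)\|\lesssim\epsilon+\cE+\cB\cZ$.
\end{lemma}
\begin{proof}
We first compare the modified unknowns with the original ones. Clearly $\|\nabla A\omega\|\lesssim\delta\|\nabla z\|$. Regarding $\omega$ as a function of $z$ and using $\partial_3^2z=\dv A\nabla z$, we have
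\[
\partial_3^2\omega=\dv(\omega_zA\nabla z)+\omega_{zz}\big((\partial_3z)^2-\nabla z\cdot A\nabla z\big).
\]
The operator $\nabla\Delta^{-1}$ maps $L^{q/2}$ to $L^q$, because $q>3$. With \eqref{moment} and \eqref{boot}, this gives
\[
\|\nabla A\omega\|\lesssim\big(b_0+\|\nabla z\|\big)\|A\nabla z\|\lesssim\delta\|A\nabla z\| .
\]
For small $\delta$ we conclude that
\begin{equation}\label{equiv}
\|\nabla(z,\Pi)\|\sim\|W\|,\qquad\|(A\nabla z,\nabla\Pi,\nabla\tilde\Pi)\|\lesssim\|AW\|+\|\bM(0)W\| .
\end{equation}
Here we used that $\bM(0)W$ controls $\nabla\tilde\Pi$.

We apply Lemma \ref{L-lin} to the first equation of \eqref{s3}. Since $\|W\|\lesssim Z_0$ and $\|RW\|\lesssim Z_1$, we have $\Psi\lesssim\cN$. Also $\|W(0)\|\lesssim\epsilon$. From \eqref{l1}, \eqref{l2} and \eqref{equiv} we obtain
\begin{equation}\label{t1}
\begin{gathered}
\|\nabla(z,\Pi)\|\lesssim\Theta,\qquad\|(A\nabla z,\nabla\Pi,\nabla\tilde\Pi)\|\lesssim\Theta\lt^{-\sigma/4},\\
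\int_0^t\|(A\nabla z,\nabla\Pi,\nabla\tilde\Pi)\|\,ds\lesssim\Theta\ell .
\end{gathered}
\end{equation}
In particular $\int_0^t\cN_1\,ds\lesssim\Theta\ell$. For the second equation of \eqref{s3} we have $\Psi\lesssim\cN_1$, and Lemma \ref{L-lin} gives
\begin{equation}\label{t2}
\|\nabla^2\eta\|\lesssim\Theta\ell,\qquad\|A\nabla^2\eta\|\lesssim\Theta\ell\lt^{-\sigma/4},\qquad\int_0^t\|A\nabla^2\eta\|\,ds\lesssim\Theta\ell^2 .
\end{equation}
Together with \eqref{s1} and \eqref{s2}, these bounds show that
\[
Z_0\lesssim\Theta\ell,\qquad\int_0^tZ_2\,ds\lesssim\Theta\ell^2 .
\]

The $L^q$ estimate for the Lam\'e system in the variable $x$ gives $\|\nabla_x^2\bu\|\lesssim\|(\nabla\Pi,\partial_3\bH,\rho\dot\bu)\|$. By the chain rule and \eqref{moment},
\[
Z_1\lesssim(Z_0Z_2)^{1/2}+D^{1/2}+b_1Z_0 .
\]
Hence $\int_0^tZ_1^2\,ds\lesssim\Theta^2\ell^3+\cE^2+\cB^2\cZ^2$. In view of \eqref{Theta}, this proves the bound for $\cZ$.

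Finally, \eqref{moment} and \eqref{t2} give $\|\nabla\partial_3\eta\|\lesssim\Theta$. By \eqref{kin} and \eqref{t1}, it follows that $\|\nabla(p,\bH)\|\lesssim\Theta$.
\end{proof}

\begin{proposition}\label{P-apriori}
There is $\epsilon_0>0$ such that, if $\epsilon\le\epsilon_0$, then the flux coordinates are defined on all of $[0,T]$ and
\[
\cB+\cZ+\cE+\sup_{t\le T}\|\nabla(p,\bH)\|\lesssim\epsilon .
\]
Neither $\epsilon_0$ nor the implied constant depends on $T$, and they depend on $\rho_0$ only through $\bar\rho$.
\end{proposition}
\begin{proof}
Under \eqref{boot}, Lemmas \ref{L-en} and \ref{L-top} give
\[
\cZ\le CT_0\epsilon+C\big(T_0^{-\beta}+\delta\big)\cZ .
\]
We fix $T_0$ large and $\delta$ small. Then $\cZ\lesssim\epsilon$, and the other bounds follow from Lemmas \ref{L-en}, \ref{L-low} and \ref{L-top}. The quantity $\cB+\cZ$ is continuous in $T$ and is $O(\epsilon)$ at $T=0$. It controls $\|\nabla\eta\|_\infty$, and hence $\|\nabla_xa\|_\infty$. If $\epsilon_0$ is small compared with $\delta$, a continuity argument removes the assumption \eqref{boot}.
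\end{proof}

\section{Proof of Theorem \ref{T-main} and its consequences}\label{S4}
In this section derivatives are Eulerian again. We use the classical local theory \cite{Kaw}; see also \cite[Section 4]{QSWX}. For data in $H^N$, $N\ge3$, with positive density and pressure, there is a maximal solution in $C([0,T^*);H^N)$ with $\bu\in L^2_{\rm loc}([0,T^*);H^{N+1})$. It can be continued as long as its $H^N$ norm is bounded and $\rho$ and $P$ stay away from zero.

\begin{lemma}\label{L-cont}
Suppose that $T^*<\infty$ and that, on $[0,T^*)$, the functions $\rho$, $1/\rho$ and $\|(P,\bH)\|_{W^{1,q}}$ are bounded and $I(t):=1+\|\nabla\bu\|_{W^{1,q}}$ is square integrable. Then the $H^N$ norm of the solution is bounded on $[0,T^*)$.
\end{lemma}
\begin{proof}
Constants may depend here on the assumed bounds and on the data. The continuity equation gives $\frac d{dt}\|\nabla\rho\|\lesssim I(1+\|\nabla\rho\|)$. Hence $U=(\rho,P,\bH)$ is bounded in $W^{1,q}$. The Moser estimates for the transport equations yield
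\[
\frac d{dt}\|U\|_{H^N}^2\lesssim I\,\|U\|_{H^N}\big(\|U\|_{H^N}+\|\nabla\bu\|_{H^N}\big).
\]

We divide the momentum equation by $\rho$, apply $\partial^\alpha$ with $|\alpha|\le N$, and test with $\partial^\alpha\bu$. The pressure and magnetic forces, divided by $\rho$, are $O(\|U\|_{H^N})$ in $H^{N-1}$. Let $\frac1s=\frac12+\frac1q$. The terms in which a derivative falls on $1/\rho$ in front of the viscous operator are bounded by
\[
C\big(\|\nabla\rho\|\,\|\nabla\bu\|_{H^N}+\|\rho\|_{H^N}\|\nabla^2\bu\|\big)\|\partial^\alpha\bu\|_{s'} .
\]
Since $s'<6$, the last factor is at most $\kappa\|\nabla\bu\|_{H^N}+C_\kappa\|\bu\|_{H^N}$ for every $\kappa>0$. Absorbing $\|\nabla\bu\|_{H^N}^2$ into the viscous term, we find
\[
\frac d{dt}\|(U,\bu)\|_{H^N}^2\lesssim I^2\|(U,\bu)\|_{H^N}^2 .
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
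\textbf{Smooth data.}
Suppose first that the data are smooth and $\rho_0>0$. By Lemma \ref{L-cont}, the local solution is smooth on its interval of existence. Proposition \ref{P-apriori} gives \eqref{r1}--\eqref{r3} on this interval, because
\[
\rho(t,X(t,x))=\rho_0(x)\exp\Big(-\int_0^td(s,X(s,x))\,ds\Big).
\]
It also bounds $\nabla\bu$ in $L^2(0,T;W^{1,q})$ for finite $T$. By Lemma \ref{L-cont}, the solution is global.

\medskip
\noindent\textbf{Existence.}
For general data, let $a_0^j$ and $P_0^j$ be mollifications of $a_0$ and $P_0$, and define $\bH_0^j$ by \eqref{euler}. Let $\rho_0^j$ be a mollification of $\rho_0$ plus a small positive constant, so that $\|\rho_0^j\|_m\le2\bar\rho$ and $\rho_0^j\to\rho_0$ in $L^6$. Integrating \eqref{comp} gives $\int\sqrt{\rho_0}\,g\,dx=0$. We can therefore choose smooth $g^j\to g$ in $L^2$ with $\int(\rho_0^j)^{1/2}g^j\,dx=0$.

Define $\bu_0^j$ by \eqref{comp} and $\int\rho_0^j\bu_0^j\,dx=0$. Then $\bu_0^j\to\bu_0$ in $H^1$. We add to $P_0^j$ a constant, which tends to zero, so that \eqref{norm} holds. After a fixed reduction of $\epsilon_0$, these data generate global smooth solutions that obey Proposition \ref{P-apriori} uniformly in $j$.

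The means of $\bu^j$ and $\dot\bu^j$ are controlled by \eqref{cons}, since the masses $\int\rho_0^j\,dx$ stay away from zero. Thus, on each interval $[0,T]$, the solutions are bounded in the spaces that define strong solutions. By the equations, $\partial_t(\bu^j,P^j,\bH^j)$ is bounded in $L^2(0,T;L^2)$. The Aubin--Lions lemma gives a subsequence such that
\[
\bu^j\to\bu\ \text{ in }L^2(0,T;C^1)\cap C([0,T];L^2),\qquad(P^j,\bH^j)\to(P,\bH)\ \text{ uniformly}.
\]
We may also assume that $\rho^j\rightharpoonup\rho$ weakly-$*$ in $L^\infty(0,T;L^m)$ and that $\dot\bu^j\rightharpoonup\dot\bu$ in $L^2(0,T;H^1)$.

This is enough to pass to the limit in \eqref{mhd}, with the inertia written as $\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)$. The limit velocity lies in $L^2(0,T;C^1)$. Hence $\rho(t)$ is the push-forward of $\rho_0$ by $X(t)$, and the inertia equals $\rho\dot\bu$. Since $\bu\in L^2(0,T;H^2)$ and $\partial_t\bu\in L^2(0,T;L^2)$, we have $\bu\in C([0,T];H^1)$. The bounds \eqref{r1}--\eqref{r3} pass to the limit.

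\medskip
\noindent\textbf{Uniqueness.}
We argue in Lagrangian coordinates, as in \cite{DM1}. For a strong solution on $[0,T]$, put $\mathsf F=\nabla X$, $\hat\bu=\bu\circ X$ and $\hat P=P\circ X$. The matrices $\mathsf F$ and $\mathsf F^{-1}$ are bounded, and
\[
\rho\circ X=\frac{\rho_0}{\det\mathsf F},\qquad\bH\circ X=\frac{\mathsf F\bH_0}{\det\mathsf F}.
\]
The system takes the form
\[
\partial_t\mathsf F=\nabla\hat\bu,\qquad\rho_0\partial_t\hat\bu=\dv\big(\mathsf A(\mathsf F)\nabla\hat\bu+\mathsf B(\mathsf F,\hat P,\bH_0)\big),\qquad\partial_t\hat P=\mathsf C(\mathsf F,\hat P,\nabla\hat\bu).
\]
The functions $\mathsf A,\mathsf B,\mathsf C$ are smooth, $\mathsf A(\mathsf F)$ is uniformly positive definite, and $\mathsf C$ is a polynomial of degree two in $\nabla\hat\bu$.

Let $(\mathsf F^\sharp,\bu^\sharp,P^\sharp)$ be the difference of two such solutions with the same data. We test the three difference equations with $\mathsf F^\sharp$, $\bu^\sharp$ and $P^\sharp$. Young's inequality gives
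\[
\frac d{dt}\|(\sqrt{\rho_0}\,\bu^\sharp,\mathsf F^\sharp,P^\sharp)\|_2^2+c\|\nabla\bu^\sharp\|_2^2\le C\big(1+\|\nabla\bu_1\|_\infty^2+\|\nabla\bu_2\|_\infty^2\big)\|(\mathsf F^\sharp,P^\sharp)\|_2^2,
\]
where $c$ and $C$ depend on the two solutions. By Gronwall's inequality, $\mathsf F^\sharp$, $P^\sharp$, $\nabla\bu^\sharp$ and $\sqrt{\rho_0}\,\bu^\sharp$ vanish. Since $\rho_0\not\equiv0$, we get $\bu^\sharp=0$, and the two solutions coincide.

\medskip
\noindent\textbf{Higher regularity.}
If the data lie in $H^N$ and $\inf\rho_0>0$, the local $H^N$ solution is a strong solution. It therefore coincides with the one just constructed. By \eqref{r1}--\eqref{r3} and Lemma \ref{L-cont}, it is global.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-main}]
Lemma \ref{L-kam} gives \eqref{euler} with $\|\nabla^2a_0\|_6\lesssim\epsilon_1$. Condition \eqref{comp} holds with $\|g\|_2\lesssim\underline\rho^{-1/2}\epsilon_1$. Hence \eqref{small} is satisfied if $\epsilon_1$ is small.
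\end{proof}

\begin{proof}[Proof of Proposition \ref{P-shear}]
We keep the normalization $\bn=\be_3$, which changes only the constants. The hypotheses of Theorem \ref{T-main} hold with $a_0=0$ and $g=-\rho_0^{-1/2}\nabla P_0$, and the solution is smooth. By uniqueness, it is invariant under translations orthogonal to $\bk$. Hence the gradient of $X_3-x_3$ is parallel to $\bk$. Since $\bH(t,X)\det\nabla X=\partial_3X$, we get
\begin{equation}\label{sh1}
|\nabla X_3-\be_3|=\frac{|\bk|}{|k_3|}\,\big|H_3(t,X)\det\nabla X-1\big| .
\end{equation}
Integrating the pressure equation along trajectories gives
\begin{equation}\label{sh2}
\det\nabla X=\Big(\frac{P_0}{P(t,X)}\Big)^{1/\gamma}e^{S},\qquad S=\frac{\gamma-1}\gamma\int_0^t\frac{\cQ}P(s,X)\,ds .
\end{equation}
By Proposition \ref{P-apriori}, $0\le S\lesssim\alpha^2$.

The basic energy identity is
\[
\frac12\frac d{dt}\Big(\|(\sqrt\rho\,\bu,\bh)\|_2^2+\frac{\|p\|_2^2}{\gamma\bar P}\Big)+\int\cQ\,dx=\frac1{\gamma\bar P}\int\Big(\big(\tfrac12-\gamma\big)p^2d+(\gamma-1)p\cQ\Big)dx .
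\]
With \eqref{r2}, \eqref{r3} and Gronwall's inequality, it yields $\|S\|_1\lesssim\|p_0\|_2^2\lesssim\alpha^2|\bk|^{-2}$. As $t\to\infty$, we have $P\to\bar P$ and $H_3\to1$ uniformly. Moreover $\|(P_0/\bar P)^{1/\gamma}-1\|_1\gtrsim\alpha|\bk|^{-1}$. From \eqref{sh1} and \eqref{sh2} we conclude that, for small $\alpha$,
\[
\liminf_{t\to\infty}\|\nabla X_3-\be_3\|_1\ge\frac{|\bk|}{|k_3|}\Big(\frac{c\alpha}{|\bk|}-\frac{C\alpha^2}{|\bk|^2}\Big)\gtrsim\frac\alpha{|k_3|}.
\]
The last assertion follows from $\|\nabla X(t)\|_\infty\lesssim\exp\int_0^t\|\nabla\bu\|_\infty\,ds$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} H. Abidi, P. Zhang, On the global solution of a 3-D MHD system with initial data near equilibrium, \emph{Comm. Pure Appl. Math.} 70 (2017).
\bibitem{BFZ} Q. Bie, H. Fang, Y. Zhou, Global stability and asymptotic behavior for the incompressible MHD equations without viscosity or magnetic diffusion, arXiv:2510.24338.
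\bibitem{CZZ} W. Chen, Z. Zhang, J. Zhou, Global well-posedness for the 3-D MHD equations with partial diffusion in the periodic domain, \emph{Sci. China Math.} 65 (2022).
\bibitem{CCK} Y. Cho, H. J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004).
\bibitem{DM1} R. Danchin, P. B. Mucha, The incompressible Navier--Stokes equations in vacuum, \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{DM2} R. Danchin, P. B. Mucha, Compressible Navier--Stokes equations with ripped density, \emph{Comm. Pure Appl. Math.} 76 (2023).
\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.
\bibitem{Her} M. R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IH\'ES} 49 (1979).
\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).
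\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 65 (2012).
\bibitem{Kaw} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Ph.D. thesis, Kyoto University, 1984.
\bibitem{LLY} J. Li, B. L\"u, B. Yuan, Global well-posedness and large time asymptotic behavior of strong solutions to the compressible viscous non-resistive MHD equations with vacuum, arXiv:2610.37078.
\bibitem{LLWX} L.-A. Li, Q. Li, J. Wu, X. Xu, Global stability of 3D compressible non-resistive MHD: hidden damping and rational background fields, arXiv:2609.14244.
\bibitem{LXZ} Y. Li, H. Xu, X. Zhai, Global smooth solutions to the 3D compressible viscous non-isentropic magnetohydrodynamic flows without magnetic diffusion, \emph{J. Geom. Anal.} 33 (2023).
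\bibitem{LZ} F. Lin, P. Zhang, Global small solutions to an MHD-type system: the three-dimensional case, \emph{Comm. Pure Appl. Math.} 67 (2014).
\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.
\bibitem{Mos} J. Moser, A rapidly convergent iteration method and non-linear differential equations II, \emph{Ann. Scuola Norm. Sup. Pisa} 20 (1966).
\bibitem{Nash} J. Nash, The imbedding problem for Riemannian manifolds, \emph{Ann. of Math.} 63 (1956).
\bibitem{QSWX} L. Qiao, J. Sun, J. Wu, F. Xu, Stabilization by a background magnetic field: global well-posedness of the full compressible viscous non-resistive MHD system without heat-conductivity, arXiv:2609.01488.
\bibitem{QSWX2} L. Qiao, J. Sun, J. Wu, F. Xu, Global well-posedness for the 2D full compressible viscous non-resistive magnetohydrodynamic system, arXiv:2611.25743.
\bibitem{TW} Z. Tan, Y. Wang, Global well-posedness of an initial-boundary value problem for viscous non-resistive MHD systems, \emph{SIAM J. Math. Anal.} 50 (2018).
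\bibitem{WW} J. Wu, Y. Wu, Global small solutions to the compressible 2D magnetohydrodynamic system without magnetic diffusion, \emph{Adv. Math.} 310 (2017).
\bibitem{WZhai} J. Wu, X. Zhai, Global small solutions to the 3D compressible viscous non-resistive MHD system, \emph{Math. Models Methods Appl. Sci.} 33 (2023).
\bibitem{WZhu} J. Wu, Y. Zhu, Global well-posedness for 2D non-resistive compressible MHD system in periodic domain, \emph{J. Funct. Anal.} 283 (2022).
\bibitem{XJL} Y. Xie, Q. Jiu, J. Liu, Sharp decay estimates and asymptotic stability for incompressible MHD equations without viscosity or magnetic diffusion, arXiv:2402.08913.
\bibitem{Xin} Z. Xin, Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density, \emph{Comm. Pure Appl. Math.} 51 (1998).
\bibitem{XZ} L. Xu, P. Zhang, Global small solutions to three-dimensional incompressible magnetohydrodynamical system, \emph{SIAM J. Math. Anal.} 47 (2015).
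\end{thebibliography}

\end{document}
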